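# Topological mixing of diagonal flows in every direction of the Weyl chamber

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Γ be a Zariski dense subgroup or subsemigroup of a real semisimple Lie group. Dang and Glorieux proved that a *regular* Weyl chamber flow is topologically mixing exactly when its direction is interior to the limit cone. We remove the regularity hypothesis and give necessary and sufficient conditions in every nonzero direction. Transitivity implies mixing of all orders, and mixing is equivalent to an open condition on finitely many elements of Γ. For discrete subgroups of simple groups, either the flow is mixing or its generic orbit diverges. For many singular directions we give a criterion in terms of eigenvalues.

## 1. Introduction

### 1.1. Setting

Let $G$ be a connected real linear semisimple Lie group without compact factors. Fix a Cartan decomposition $G=K\exp(\mathfrak a^+)K$, with Cartan projection $\mu$ and simple roots $\Pi$. Put $a_u=\exp u$, $A=\exp\mathfrak a$ and $M=Z_K(A)$. The set $\mathfrak a^+\setminus\{0\}$ is the disjoint union of the faces
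$$\mathfrak f_\theta=\{u\in\mathfrak a^+:\ \alpha(u)>0\iff\alpha\in\theta\},\qquad \emptyset\ne\theta\subset\Pi .$$
Vectors in $\mathfrak f_\Pi$ are *regular*, and the others are *singular*.

Let $\mathfrak a_\theta$ be the span of $\mathfrak f_\theta$, let $A_\theta=\exp\mathfrak a_\theta$, and let $L_\theta=Z_G(A_\theta)$. Let $P_\theta=L_\theta N_\theta$ and $P^-_\theta=L_\theta N^-_\theta$ be the standard parabolic subgroup and its opposite. Let $G_\theta$ be the product of the simple factors of $G$ that have a root in $\theta$. Thus $G_\theta=G$ if $G$ is simple or $\theta=\Pi$.

Throughout, $\Gamma\subset G$ is a Zariski dense subsemigroup, not necessarily discrete. Let $\Lambda_\theta\subset G/P_\theta$ be the limit set of $\Gamma$, and $\Lambda^-_\theta\subset G/P^-_\theta$ that of $\Gamma^{-1}$. Put
$$\Omega_\theta=\{g\in G:\ gP_\theta\in\Lambda_\theta,\ gP_\theta^-\in\Lambda_\theta^-\},\qquad \Omega=\Omega_\Pi .$$
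For a discrete subgroup, $\Gamma\backslash\Omega/M$ is the space $\Omega(X)$ of [DG]. Let $\mathcal C\subset\mathfrak a^+$ be the limit cone. We write $\mathcal C^\circ$ for its interior **relative to $\mathfrak a^+$**, which may contain singular vectors.

The flow $\phi^v$ is right multiplication by $a_{tv}$.

- It is *transitive on $\Omega/M$* if, for all nonempty open $U,U'\subset\Omega$, there are arbitrarily large $t$ with $Ua_{tv}\cap\Gamma U'M\neq\emptyset$.
- It is *mixing on $Z\subset\Omega$* if, for all nonempty open $U,U'\subset Z$, we have $Ua_{tv}\cap\Gamma U'\ne\emptyset$ for all large $t$.

Two points of $\Omega$ lie in the same *component* if $UA\cap\Gamma U'\neq\emptyset$ for all their neighbourhoods $U,U'$ in $\Omega$. There are finitely many components. They are open and closed, and $M$ permutes them transitively. This decomposition comes from [GR, D] and is reproved in §3. Mixing on the components implies mixing on $\Omega/M$.

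### 1.2. Known results

For regular $v$, Dang and Glorieux [DG] proved that $\phi^v$ is mixing on $\Omega/M$ if and only if $v$ is interior to $\mathcal C$. For discrete subgroups, Dang [D] lifted this to the components of $\Gamma\backslash\Omega$ when $M^\circ$ is abelian. Chow and Sarkar [CS, §8] removed the hypothesis on $M$. To my knowledge these are the strongest results for general Zariski dense groups, and all of them assume that $v$ is regular.

For singular $v$, irreducible lattices are covered by the Howe–Moore theorem [HM]. For $\theta$-Anosov groups there are mixing theorems on the quotient of $\Omega_\theta$ by the Langlands factor $M_\theta$ of $L_\theta$; see [ELO2] and its references. That quotient discards the noncompact neutral directions, so it does not decide the question on $\Gamma\backslash G/M$. For example, Borel Anosov groups have such mixing quotient flows, but no singular flow is transitive on $\Gamma\backslash\Omega/M$.

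### 1.3. New results

Let $V\subset\mathfrak a_\theta$ be a subspace meeting $\mathfrak f_\theta$. The main cases are $V=\mathbb Rv$ and $V=\mathfrak a_\theta$. Write "$u_j\to\infty$ in $V$" if $u_j\in V$ and $\alpha(u_j)\to+\infty$ for all $\alpha\in\theta$. For $g,h\in G$, write $g\leadsto_V h$ if
$$g_j\,a_{u_j}\,h_j^{-1}\in\Gamma\quad\text{for some } g_j\to g,\ h_j\to h \text{ in } G \text{ and } u_j\to\infty\text{ in }V .$$

Call $V$ *recurrent* if $g\leadsto_V g$ for all $g\in\Omega$. For $V=\mathbb Rv$, this says that every point of $\Omega$ is non-wandering. Call $V$ *admissible* if it is recurrent and $\Gamma G_\theta$ is dense in $G$.

**Theorem A.** *Let $v\in\mathfrak f_\theta$ be any nonzero vector of $\mathfrak a^+$. There are a finite set $F\subset L_\theta^\circ$, an open neighbourhood $\mathcal O$ of $e$ in $G$ and $t_0>0$, depending only on $G$ and $v$, such that the following are equivalent for every $\Gamma$.*

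- *(a) $\phi^v$ is transitive on $\Omega/M$.*
- *(b) $\phi^v$ is mixing on every component of $\Omega$.*
- *(c) $\mathbb Rv$ is admissible.*
- *(d) $v\in\mathcal C^\circ$ and $\mathfrak a_\theta$ is admissible.*
- *(e) For some $g\in G$ and some $t\ge t_0$, the semigroup $g^{-1}\Gamma g$ meets $\mathcal O f a_{tv}\mathcal O$ for every $f\in F$.*

The space $\mathfrak a_\Pi=\mathfrak a$ is always admissible, so (d) recovers the mixing criteria of [DG, D, CS]. On the walls the extra condition cannot be dropped. In $\mathrm{SL}_2(\mathbb R)^2$, all lattices have $\mathcal C=\mathfrak a^+$, but only the irreducible ones have mixing singular flows.

By (e), mixing is stable: it persists for every Zariski dense semigroup that contains a small perturbation of a certain finite subset of $\Gamma$.

Let $\mathcal M\subset\mathfrak a^+\setminus\{0\}$ be the set of directions satisfying these conditions.

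**Theorem B.**

1. *$\mathcal M$ is a convex cone, open in $\mathfrak a^+$.*
2. *If $\mathcal M$ meets $\mathfrak f_\theta$, then every component of $\Omega$ is right $L_\theta^\circ$-invariant, and $\Lambda_\Pi$ is the full preimage of $\Lambda_\theta$.*
3. *Let $D\subset\mathcal M\cup\{0\}$ be a closed cone, and let $U_0,\dots,U_k$ be nonempty open subsets of one component. There is $R$ such that, for all $u_1,\dots,u_k\in D$ of norm at least $R$, there are $g_i\in U_i$ and $\gamma_i\in\Gamma$ with $g_{i-1}a_{u_i}=\gamma_ig_i$ for $1\le i\le k$.*

For a discrete subgroup $\Gamma$, let $\Lambda_\theta(V)$ be the set of $gP_\theta\in\Lambda_\theta$ such that $\Gamma ga_{u_j}$ converges in $\Gamma\backslash G$ for some $u_j\to\infty$ in $V$. The next result is a topological counterpart, in all directions, of the Hopf–Tsuji–Sullivan dichotomy of [BLLO].

**Theorem C.** *Let $\Gamma$ be a discrete subgroup. Then $V$ is recurrent if and only if $\Lambda_\theta(V)$ is non-meagre in $\Lambda_\theta$. If $v\in\mathfrak f_\theta$ and $\Gamma G_\theta$ is dense, exactly one of the following holds:*

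- *$v\in\mathcal M$;*
- *the non-wandering points of $\phi^v$ are nowhere dense in $\Gamma\backslash\Omega$, and for a residual set of $x\in\Gamma\backslash\Omega$ the point $xa_{tv}$ leaves every compact set as $t\to+\infty$.*

Now suppose that the roots in $\Pi\setminus\theta$ are pairwise orthogonal and have multiplicity one. Each such root $\alpha$ gives an ideal $\mathfrak s_\alpha\cong\mathfrak{sl}_2(\mathbb R)$ of $\operatorname{Lie}L_\theta$. A *$\theta$-screw* is a conjugate of an element $a_wk$, where $w\in\mathfrak f_\theta$, $k\in K\cap L_\theta$, and $\operatorname{Ad}k$ has infinite order on every $\mathfrak s_\alpha$.

**Theorem D.** *For such $\theta$, the space $\mathfrak a_\theta$ is admissible if and only if $\Gamma$ contains a $\theta$-screw. Hence $v\in\mathfrak f_\theta$ lies in $\mathcal M$ if and only if $v\in\mathcal C^\circ$ and $\Gamma$ contains a $\theta$-screw.*

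This covers every direction in split groups of rank two and in $\mathrm{SL}_2(\mathbb R)^r$. In $\mathrm{SL}_n(\mathbb R)$ it covers every $v=(v_1\ge\dots\ge v_n)$ with no entry repeated three times. There a screw is a matrix whose eigenvalues $z_i$ satisfy:

- $|z_i|>|z_{i+1}|$ when $v_i>v_{i+1}$;
- $z_{i+1}=\bar z_i$, with $z_i/z_{i+1}$ not a root of unity, when $v_i=v_{i+1}$.

For the other faces I do not obtain a criterion involving a single element. Section 8 gives applications, including groups of infinite covolume with mixing singular flows.

### 1.4. Method

For singular $v$, the group $L_\theta/A_\theta$ is noncompact and nonabelian. Errors in it are amplified in long products, so Jordan projections cannot be controlled additively as in [DG]. We first use a Hopf argument to show that returns can be prescribed approximately in all of $L_\theta^\circ$. We then use finitely many such returns to correct the error one step at a time.

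The first step uses Brin's transitivity group [Br], as in [W, CS, OS], in the topological spirit of Coudène [Co]. The semigroup $S_g$ below is analogous to one introduced by Melbourne, Niţică and Török [MNT]. The second step is a covering argument of the kind behind the blenders of Bonatti and Díaz [BD].

## 2. Preliminaries

An element is *loxodromic* if it equals $gma_\lambda g^{-1}$ with $m\in M$ and $\lambda\in\mathfrak f_\Pi$. We use the following results of Benoist ([Be, §§1.2, 3.6, 4]; see also [BQ]).

- **(B1)** The pairs $(gP_\Pi,gP_\Pi^-)$ arising from loxodromic elements of $\Gamma$ are dense in $\Lambda_\Pi\times\Lambda_\Pi^-$.
- **(B2)** $\Lambda_\theta$ is the image of $\Lambda_\Pi$. It is closed and Zariski dense, satisfies $\Gamma\Lambda_\theta\subset\Lambda_\theta$, and lies in the closure of every $\Gamma$-orbit in $G/P_\theta$. The same holds for $\Lambda^-_\theta$ and $\Gamma^{-1}$.
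- **(B3)** $\mathcal C$ is the smallest closed cone containing the vectors $\lambda$ of the loxodromic elements of $\Gamma$. It is convex, and it is the asymptotic cone of $\mu(\Gamma)$.
- **(B4)** $\Gamma$ contains a finitely generated Zariski dense subsemigroup.

We also use that a nonempty closed subsemigroup of a compact group is a group.

Fix $\theta$ and $V$. Drop the subscripts from $L,N,N^-,P,P^-$ and $\leadsto$, and put $\Delta=\overline{\Gamma G_\theta}$. Recall that $L=L^\circ M$, that $G=L^\circ G_\theta$, and that $A_\theta,N,N^-\subset G_\theta$. If $u_j\to\infty$ in $V$, then $a_{-u_j}na_{u_j}\to e$ and $a_{u_j}n^-a_{-u_j}\to e$, locally uniformly in $n\in N$ and $n^-\in N^-$.

Multiplication $N^-\times L\times N\to G$ is an analytic diffeomorphism onto a Zariski open set. We write $\ell(x)$ for the $L$-coordinate of $x$.

A pair of flags is *transverse* if it equals $(gP,gP^-)$ for some $g$. The transverse pairs form an open set, identified with $G/L$. By (B1), $\Omega L$ is dense in $\Omega_\theta$.

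To *normalise $g=e$* means to replace $\Gamma$ by $g^{-1}\Gamma g$. This translates $\Omega_\theta$ and $\leadsto$ by $g^{-1}$.

The following lemma is known in several forms; compare [W, ELO1].

**Lemma 1.** *Let $O\subset G/P$ be a connected open set meeting $\Lambda_\theta$. An analytic function $f$ on $O$ that vanishes on $O\cap\Lambda_\theta$ is zero. The same holds for $\Lambda_\theta^-$.*

*Proof.* Choose a loxodromic $gma_\lambda g^{-1}\in\Gamma$ with $gP\in O$, and use the chart $\mathfrak n^-\ni Y\mapsto g\exp(Y)P$. The limit set becomes a Zariski dense set $E$ with $\operatorname{Ad}(ma_\lambda)E\subset E$.

Suppose $f\neq0$. Sort the monomials of its Taylor series by their weights under the contraction $\operatorname{Ad}a_\lambda$. The lowest weight gives $s\geq 0$ and a polynomial $p\ne0$ such that
$$e^{js}f(\operatorname{Ad}(a_{j\lambda})Y)\to p(Y)$$
locally uniformly. Evaluate at $\operatorname{Ad}(m^j)Y$ with $Y\in E$, along a subsequence with $m^j\to e$. This gives $p|_E=0$, a contradiction. The proof for $\Lambda^-_\theta$ is symmetric. ∎

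**Lemma 2.** *Let $u_j\to\infty$ in $V$, let $x_j,y_j\to e$ in $G$, and let $f\in L$. For large $j$,*
$$x_jfa_{u_j}y_j=n_j^-f_ja_{u_j}n_j,$$
*where $n_j^-\to e$ in $N^-$, $n_j\to e$ in $N$, and $f_j\to f$ in $L$.*

*Proof.* Moving $f$ to the left reduces to $f=e$. Decompose $x_j$ and $y_j$ in $N^-LN$. It remains to reorder $na_un^-$ with $n,n^-\to e$. Write $(a_{-u}na_u)n^-=n_1^-\ell_1n_1$, where all three factors tend to $e$. Then $na_un^-=(a_un_1^-a_{-u})\ell_1a_un_1$. ∎

## 3. The Hopf argument

**Lemma 3.**

1. *The relation $\leadsto$ is closed and transitive. If $\gamma_j$ and $\gamma_j'$ realise $g\leadsto h$ and $h\leadsto h'$ with times $u_j$ and $u_j'$, then $\gamma_j\gamma_j'$ realises $g\leadsto h'$ with time $u_j+u_j'$.*
2. *If $g\leadsto h$, then $\gamma gn\ell a_u\leadsto\gamma'^{-1}hn^-\ell$ for all $\gamma,\gamma'\in\Gamma\cup\{e\}$, $n\in N$, $n^-\in N^-$, $\ell\in L$ and $u\in V$.*
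3. *If $g\leadsto h$, then $gP\in\Lambda_\theta$, $hP^-\in\Lambda^-_\theta$ and $gh^{-1}\in\Delta$.*
4. *Suppose $g,h\in\Omega_\theta$ and $\gamma=gn^-\ell a_unh^{-1}\in\Gamma$, with $u\in\mathfrak a$. Then $g'=gn^-\ell$ and $h'=hn^{-1}$ lie in $\Omega_\theta$, and $g'a_u=\gamma h'$. In particular, for $g,h\in\Omega_\theta$, the points $g_j,h_j$ in the definition of $g\leadsto h$ can be taken in $\Omega_\theta$.*

*Proof.* (1) Closedness follows by a diagonal argument. For transitivity, note that if $x=n^-\ell n\to e$, then
$$a_uxa_{u'}=(a_un^-a_{-u})\,\ell\,a_{u+u'}\,(a_{-u'}na_{u'}).$$

(2) We have $g_ja_{u_j}h_j^{-1}=(g_jn)\,a_{u_j}\,(h_ja_{-u_j}na_{u_j})^{-1}$, so $gn\leadsto h$. The case of $n^-$ is symmetric. The rest is immediate, since $L$ centralises $V$.

(3) Let $\gamma_j$ realise $g\leadsto h$, and choose $\xi\in\Lambda_\theta\cap hN^-P$. Then $\gamma_j\xi\to gP$. The argument for $hP^-$ is symmetric. Finally, $g_jh_j^{-1}\in\gamma_jG_\theta$.

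(4) We have $g'P^-=gP^-$, $h'P=hP$, $g'P=\gamma hP$ and $h'P^-=\gamma^{-1}gP^-$. The last assertion follows from Lemma 2. ∎

If $V$ is recurrent, then $g\leadsto g$ for all $g\in\overline{\Omega L}=\Omega_\theta$. Also, $V=\mathfrak a$ is always admissible. Indeed, suitable powers of a loxodromic $gma_\lambda g^{-1}\in\Gamma$ realise $g\leadsto_{\mathfrak a}g$, and (B1) applies.

For $g\in G$, put
$$S_g=\{\ell\in L:\ g\ell\leadsto g\}.$$
By Lemma 3 this is a closed, possibly empty, subsemigroup of $L$, invariant under multiplication by $\exp V$.

**Lemma 4.** *If $S_g$ is a group for some $g$, then $V$ is recurrent and $\Delta$ is a group.*

*Proof.* Normalise $g=e$, so that $e\leadsto e$. Let $\beta,\beta'\in\Gamma$ be such that $(\beta P,\beta'^{-1}P^-)$ is transverse. Write $\beta'\beta=n^-\ell n$ and put
$$h=\beta n^{-1}=\beta'^{-1}n^-\ell .$$
Lemma 3(2) gives $\ell\leadsto h\leadsto e$. Thus $\ell\in S_e$, so $\ell^{-1}\in S_e$ and $e\leadsto\ell$. Hence $h\leadsto h$.

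By (B2), the pairs $(hP,hP^-)=(\beta P,\beta'^{-1}P^-)$ approximate every point of $\Omega_\theta/L$. So $V$ is recurrent.

Every $\beta\in\Gamma$ admits such a $\beta'$, by Zariski density. Since $\ell^{-1}\in S_e\subset\Delta$, we get $(\beta'\beta)^{-1}\in\Delta$, and so $\beta^{-1}\in\Delta$. Thus $\Delta$ is a group. ∎

**Proposition 5.** *If $V$ is admissible, then $\leadsto$ is an equivalence relation on $\Omega_\theta$. It has finitely many classes. They are open, closed and right $L^\circ$-invariant, and $M$ permutes them transitively.*

*Proof.* Write $g\sim h$ if $g\leadsto h\leadsto g$. This is a closed equivalence relation on $\Omega_\theta$, preserved by right multiplication by $L$.

If $g,gn\in\Omega_\theta$ with $n\in N$, apply Lemma 3(2) to $g\leadsto g$ and to $gn\leadsto gn$. This gives $g\sim gn$. Likewise $g\sim gn^-$ whenever both points lie in $\Omega_\theta$.

Fix $g\in\Omega_\theta$ and consider the closed subgroup $H=S_g\cap S_g^{-1}=\{\ell:g\ell\sim g\}$.

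*Step 1: $H$ contains $L_1=(L\cap G_\theta)^\circ$.* For $n\in N$ and $n^-\in N^-$ near $e$, write
$$n^{-1}n^-=n_1^-\,b\,n_1,\qquad b=b(n,n^-)\in L.$$
Suppose that $gnP^-\in\Lambda_\theta^-$ and $gn^-P\in\Lambda_\theta$. Then $gn$, $gn^-$ and $x=gn^-n_1^{-1}=gnn_1^-b$ lie in $\Omega_\theta$. We have $g\sim gn^-\sim x$ and $xb^{-1}\sim gn\sim g$. Hence $b\in H$.

Near $e$, the closed subgroup $H$ is the zero set of finitely many analytic functions. Applying Lemma 1 in each variable, we get $b(n,n^-)\in H$ for *all* $n,n^-$ near $e$.

Differentiating in $n^-$ at $e$ gives $\operatorname{pr}_{\mathfrak l}(\operatorname{Ad}(n^{-1})Y)\in\operatorname{Lie}H$ for $Y\in\mathfrak n^-$. Differentiating this in $n$ shows that $\operatorname{Lie}H$ contains
$$\mathfrak l'=\operatorname{span}\{\operatorname{pr}_{\mathfrak l}[X,Y]:X\in\mathfrak n,\ Y\in\mathfrak n^-\}.$$
The space $\mathfrak n^-\oplus\mathfrak l'\oplus\mathfrak n$ is stable under brackets with $\mathfrak l$, $\mathfrak n$ and $\mathfrak n^-$, so it is an ideal. It therefore contains $\operatorname{Lie}G_\theta$. Hence $\mathfrak l'\supset\operatorname{Lie}L_1$.

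*Step 2: every $h\in\Omega_\theta$ satisfies $h\sim g\ell$ for some $\ell\in L\cap g^{-1}hG_\theta$.* Choose $\xi\in\Lambda_\theta$ transverse to both $gP^-$ and $hP^-$, say $\xi=gn_1^-P=hn_2^-P$. Then $hn_2^-=gn_1^-n\ell$ for some $n\in N$ and $\ell\in L$. It follows that $h\sim hn_2^-\sim gn_1^-\ell\sim g\ell$.

*Step 3: conclusion.* For $\gamma\in\Gamma$, choose $n\in N$ with $\gamma gn\in\Omega_\theta$, using the Zariski density of $\Lambda_\theta^-$. We have $\gamma gn\leadsto g$, so by Step 2 the set $S_g$ meets $g^{-1}\gamma gG_\theta$. Thus $S_g$ has dense image in $G/G_\theta$.

The surjection $L/L_1\to G/G_\theta$ has finite kernel, so it is a closed map. The closed semigroup $S_g/L_1$ therefore maps onto $G/G_\theta$. Each of its elements has a right multiple, within the semigroup, in that finite kernel. So $S_g/L_1$ is a group, and it has finite index. Consequently $S_g=H\supset L^\circ$.

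If $h\leadsto g$ and $h\sim g\ell$, then $\ell\in S_g=H$, so $h\sim g$. Hence $\leadsto$ coincides with $\sim$. By Step 2, the classes correspond to the finitely many cosets $H\ell$. They are closed, and hence open. Since $L=L^\circ M$, the group $M$ permutes them transitively. ∎

**Corollary 6.** *If $V$ is admissible, then $\mathfrak a_{\theta'}$ is admissible for all $\theta'\supset\theta$. Moreover $\Omega_\theta=\Omega$, and the classes of $\leadsto$ are the components.*

*Proof.* Let $g\in\Omega_\theta$ and $w\in\mathfrak f_{\theta'}$. For each $j$ we have $ga_{jw}\leadsto g$. Hence $\Gamma$ contains elements $g_ja_{jw+u_j}h_j^{-1}$ with $g_j,h_j\to g$ and $u_j\in\mathfrak f_\theta$. Thus $g\leadsto_{\mathfrak a_{\theta'}}g$. As $G_{\theta'}\supset G_\theta$, this proves the first claim. Taking $\theta'=\Pi$ in Lemma 3(3) gives $g\in\Omega$.

Equivalent points lie in the same component, by Lemma 3(4). Conversely, the classes are open and $A$-invariant. If two classes $U,U'$ satisfy $UA\cap\Gamma U'\neq\emptyset$, then $\gamma h\in U$ for some $h\in U'$ and $\gamma\in\Gamma$. Since $\gamma h\leadsto h$, we get $U=U'$. ∎

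For $V=\mathfrak a$, this proves the properties of components stated in §1.1.

Next we show that finitely many prescribed returns can be made to occur at the same time.

**Lemma 7.** *Let $V$ be admissible, let $e\in\Omega$, and let $F\subset L^\circ$ be finite. There is one sequence $u_j\to\infty$ in $V$ such that, for every $f\in F$, the semigroup $\Gamma$ contains elements $x_{j,f}\,fa_{u_j}\,y_{j,f}$ with $x_{j,f},y_{j,f}\to e$.*

*Proof.* Let $k=|F|$. Consider $\Gamma^k\subset G^k$, whose limit sets are products, and embed $V$ diagonally in $\mathfrak a_\theta^k$. We claim that this diagonal subspace is recurrent.

Let $g_1,\dots,g_k\in\Omega$. To prove $(g_i)\leadsto(g_i)$ we may multiply on the right by $M^k$, so assume that all the $g_i$ are equivalent. Let $\gamma_{j,i}$ realise $g_i\leadsto g_{i+1}$ with time $u_{j,i}$, indices being taken modulo $k$. By Lemma 3(1), the cyclic product $\gamma_{j,i}\gamma_{j,i+1}\cdots\gamma_{j,i+k-1}$ realises $g_i\leadsto g_i$. Its time is $u_{j,1}+\dots+u_{j,k}$, which does not depend on $i$. This proves the claim.

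Since $\Gamma^kG_\theta^k$ is dense, Proposition 5 applies to the product. It gives $(f)_{f\in F}\leadsto(e,\dots,e)$, which is the assertion. ∎

## 4. Steering

Fix a Euclidean norm on $\mathfrak g$. Let $d$ be the associated right-invariant Riemannian distance on $L^\circ$, and put $|x|=d(x,e)$. Then
$$d(x,y)=|xy^{-1}|,\qquad |xy|\le|x|+|y|,\qquad |x^{-1}|=|x|,\qquad |a_u|\le\|u\|.$$
Let $B_r=\{x\in L^\circ:|x|\le r\}$. Let $N_r$ and $N_r^-$ be the exponentials of the closed $r$-balls in $\mathfrak n$ and $\mathfrak n^-$.

Put $c=1+\max_{s\in B_2}\|\operatorname{Ad}s\|$. By Taylor's formula there is $0<\delta_0\le1/(2c)$ such that, for $0<\delta\le\delta_0$,
$$N_{2\delta}N^-_{2\delta}\subset N^-_{3\delta}B_\delta N_{3\delta},\qquad N_\delta^-N^-_{3\delta/4}\subset N^-_{2\delta},\qquad N_{3\delta/4}N_\delta\subset N_{2\delta}.\tag{1}$$
We always take $\delta\le\delta_0$.

Call $\ell\in L$ *contracting* if $\operatorname{Ad}\ell|_{\mathfrak n^-}$ and $\operatorname{Ad}\ell^{-1}|_{\mathfrak n}$ have norm at most $1/4$. Let $\Sigma_\delta\subset G$ be the semigroup generated by the sets $N^-_\delta\ell N_\delta$ with $\ell$ contracting.

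**Lemma 8.** *Every $\sigma\in\Sigma_\delta$ satisfies*
$$\sigma N^-_{2\delta}P\subset N^-_{2\delta}P,\qquad \sigma^{-1}N_{2\delta}P^-\subset N_{2\delta}P^-,\qquad \sigma\in N^-_{2\delta}LN_{2\delta}.$$
*Moreover, $\ell(\sigma h)\in\ell(\sigma)B_\delta\,\ell(h)$ for all $h\in N^-_{2\delta}P$.*

*Proof.* For a generator $\sigma\in N^-_\delta\ell N_\delta$, the inclusions (1) give
$$\sigma N^-_{2\delta}P\subset N^-_\delta\ell N^-_{3\delta}P\subset N_\delta^-N^-_{3\delta/4}P\subset N^-_{2\delta}P .$$
The second inclusion is symmetric, and both pass to products. Applying them to $e$ gives the third assertion. The last assertion then follows from the first inclusion in (1). ∎

Let $w\in\mathfrak f_\theta$. A finite set $T\subset\Sigma_\delta$ is a *$(\delta,w)$-steering set* if every $s\in B_1$ lies within distance $\delta$ of some $\ell(\tau)a_{-w}\in L^\circ$ with $\tau\in T$. Applying Lemmas 7 and 2 to a $\delta/2$-net of $B_1$ gives:

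> **(S)** If $V$ is admissible and $e\in\Omega$, then for every $\delta$ the semigroup $\Gamma$ contains a $(\delta,w)$-steering set for some $w\in V\cap\mathfrak f_\theta$.

**Lemma 9.** *Let $T$ be a $(\delta,w)$-steering set, let $h\in N^-_{2\delta}P$, and let $z\in L^\circ\ell(h)$. For every integer $k\ge2|z\ell(h)^{-1}|+1$, some product $\sigma$ of $k$ elements of $T$ satisfies*
$$\ell(\sigma h)\in B_{c\delta}\,z\,a_{kw}.$$

*Proof.* Put $r=|z\ell(h)^{-1}|$. On a minimising geodesic from $e$ to $z\ell(h)^{-1}$, choose $s\in B_1$ with $d(s,z\ell(h)^{-1})=\max(r-1,0)$. Choose $\tau\in T$ with $\ell(\tau)=s'a_w$ and $d(s',s)\le\delta$.

Since $a_w$ is central in $L$, Lemma 8 gives $\ell(\tau h)=s'b\,\ell(h)a_w$ with $b\in B_\delta$. Moreover,
$$d(s'b,s)\le|s'bs'^{-1}|+\delta\le c\delta .$$
Therefore
$$|za_w\ell(\tau h)^{-1}|=d(z\ell(h)^{-1},s'b)\le\max(r-\tfrac12,\ c\delta).$$
Repeat with $(\tau h,za_w)$ in place of $(h,z)$. After $k$ steps the distance is at most $\max(r-k/2,c\delta)=c\delta$. ∎

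**Proposition 10.** *Let $V$ be admissible, and let $v$ be an interior point of $\mathcal C\cap V$ in $V$. Let $g,h$ lie in one component, and let $\varepsilon>0$. There are $\kappa,t_1>0$ such that $g^{-1}\Gamma h$ meets $N^-_\varepsilon B_\varepsilon a_uN_\varepsilon$ whenever*
$$u\in\mathfrak a,\qquad t\ge t_1,\qquad \|u-tv\|\le\kappa t .$$

*Proof.* We spend most of the time following a loxodromic element, and use the remaining time to steer.

Normalise $h=e$, and choose $\delta$ with $(c+2)\delta\le\varepsilon$. By Corollary 6 we have $g\leadsto e$. So Lemma 2 gives
$$x\in g^{-1}\Gamma\cap\Sigma_\delta\quad\text{with}\quad \ell(x)\in B_\delta a_{u_0}\ \text{ for some } u_0\in V.$$
By (S), choose a $(\delta,w)$-steering set $T\subset\Gamma$ with $w\in V$. Choose $\eta>0$ with $v'=v-\eta w\in\mathcal C$, and put $\kappa=\eta/8$. By (B3), there are a loxodromic $\gamma=pma_\lambda p^{-1}\in\Gamma$ and $r>0$ with $\|r\lambda-v'\|\le\kappa$.

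Since $e\in\Omega$, (B2) gives $\beta,\beta'\in\Gamma$ with decompositions
$$\beta p=n_1^-\ell_1n_1,\qquad p^{-1}\beta'=n_2^-\ell_2n_2,\qquad n_1^-\in N^-_{\delta/2},\quad n_2\in N_{\delta/2}.$$
Put $y=ma_\lambda$ and $\gamma_j=\beta\gamma^j\beta'=n_1^-\ell_1(n_1y^jn_2^-)\ell_2n_2$. As $j\to\infty$, we have $(y^{-j}n_1y^j)n_2^-\to n_2^-$, and conjugation by $y^j$ contracts $N^-$ to $e$. As in Lemma 2, the $N^-$- and $N$-coordinates of $\gamma_j$ therefore tend to $n_1^-$ and $n_2$, and
$$\ell(\gamma_j)=\ell_1m^ja_{j\lambda}b_j\ell_2\quad\text{with } b_j\to e .$$
In particular, $\gamma_j\in\Sigma_\delta$ for large $j$.

Let $q=|L/L^\circ|$. By Lemma 8, $\ell(\gamma_j^q)$ lies in $L^\circ$, and it is a product of $q$ factors $a_{j\lambda}$ and $q+1$ bounded factors from $L$. Since $\exp(\mathbb Rv')$ is central in $L$, the element $\ell(\gamma_j^q)a_{-qjv'/r}$ is a product of one bounded element and $q$ conjugates of $a_{j(\lambda-v'/r)}$ by bounded elements of $L$. For bounded $s\in L=L^\circ M$ and any $u'\in\mathfrak a$, we have $|sa_{u'}s^{-1}|\le\|u'\|+O(1)$. Hence
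$$|\ell(\gamma_j^q)\,a_{-qjv'/r}|\le qj\kappa/r+O(1).\tag{2}$$

Given $t$ and $u$ as in the statement, set
$$j=\lfloor rt/q\rfloor,\qquad k=\lfloor\eta t\rfloor,\qquad z=a_{u-u_0-kw}.$$
Then $\|u-u_0-kw-tv'\|\le\kappa t+O(1)$. Together with (2), this gives
$$2|z\ell(\gamma_j^q)^{-1}|+1\le4\kappa t+O(1)=\eta t/2+O(1)\le k$$
for large $t$, uniformly in $u$. Lemma 9 gives $\sigma\in\Gamma\cap\Sigma_\delta$ with $\ell(\sigma\gamma_j^q)\in B_{c\delta}a_{u-u_0}$. By Lemma 8,
$$x\sigma\gamma_j^q\in g^{-1}\Gamma\cap N^-_{2\delta}B_{(c+2)\delta}\,a_u\,N_{2\delta}.\qquad∎$$

Conversely, a single steering set at the fixed scale $\delta_0$ forces recurrence.

**Proposition 11.** *If $\Gamma$ contains a $(\delta_0,w)$-steering set, then $\mathbb Rw$ is recurrent.*

*Proof.* Take $V=\mathbb Rw$ and $\delta=\delta_0$. Consider the closed set $Y=N^-_{2\delta}L$ and its compact subset $Q=N^-_{2\delta}B_1M$. For $x\in G$, put $I(x)=\{y\in Y:y\leadsto x\}$.

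*Claim: for each $h\in Y$ there is $n\in N$ with $I(hn)\cap Q\neq\emptyset$.*

Apply Lemma 9 with $z\in M\cap L^\circ\ell(h)$. For large $k$ it gives $\sigma_k\in\Gamma\cap\Sigma_\delta$ with $\sigma_kh=q_ka_{kw}n_k$, where $q_k\in Q$ and $n_k\in N$. Then
$$n_k^{-1}P^-=h^{-1}\sigma_k^{-1}P^-\in h^{-1}N_{2\delta}P^-/P^- .$$
By (1), the set on the right is a compact subset of $NP^-/P^-$. So $(n_k)$ is bounded. Passing to a subsequence in $\sigma_k=q_ka_{kw}(hn_k^{-1})^{-1}$ proves the claim.

Call a nonempty closed set $Z\subset Y$ *saturated* if $I(x)\subset Z$ for all $x\in ZN$. The set $Y$ is saturated, and by the claim every saturated set meets $Q$. Compactness and Zorn's lemma give a minimal saturated set $Z$. Every nonempty $I(x)$ is saturated, by Lemma 3(1) and (2). Hence
$$x\in ZN\ \text{ and }\ I(x)\ne\emptyset\quad\Longrightarrow\quad I(x)=Z.\tag{3}$$

Take $h\in Z$, and let $x=hn$ be given by the claim. By (3) we have $h\leadsto x$, so $x\leadsto x$.

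Let $\ell\in S_x$. Since $h\ell\in x\ell N$, we have $h\ell\in I(x)=Z$, and so $x\ell\in ZN$. Also $h\ell\in I(x\ell)$. By (3), $I(x\ell)=Z$, which contains $h$. Thus $x\leadsto x\ell$, that is, $\ell^{-1}\in S_x$. So $S_x$ is a group, and Lemma 4 applies. ∎

## 5. Proofs of Theorems A and B

### Proof of Theorem A

**(b)⇒(a).** This holds because $M$ permutes the components transitively.

**(a)⇒(c).** Take $V=\mathbb Rv$. By compactness of $M$, for all $g,h\in\Omega$ there is $m\in M$ with $gm\leadsto h$. Hence $S_g\cap M$ is nonempty, and so it contains $e$. Thus $V$ is recurrent.

Let $\gamma\in\Gamma$. Choose $\xi\in\Lambda_\Pi$ and $\eta\in\Lambda^-_\Pi$ with $(\gamma\xi,\eta)$ transverse. Choose $h$ with $(hP_\Pi,hP^-_\Pi)=(\xi,\gamma^{-1}\eta)$. Then $h,\gamma h\in\Omega$, so $hm\leadsto\gamma h$ for some $m\in M$.

By Lemma 3(3), $y\gamma^{-1}\in\Delta$, where $y=hmh^{-1}$. Therefore $y\in\Delta$. As $y$ lies in a compact group, $y^{-1}\in\Delta$, and so $\gamma^{-1}\in\Delta$. Thus $\Delta$ is a closed subgroup. By Zariski density, its Lie algebra is an ideal.

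Fix $g\in\Omega$. For every $u\in\mathfrak a$ there is $m\in M$ with $gm\leadsto ga_u$. So the closed group $g^{-1}\Delta g\cap MA$ projects onto $A$, and its Lie algebra projects onto $\mathfrak a$. Since $G$ has no compact factors, the ideal $\operatorname{Lie}\Delta$ is all of $\mathfrak g$. Hence $\Delta=G$.

**(c)⇒(b), (d)⇒(b) and (c)⇒(d).** Under (c), there are $\gamma_j\in\Gamma$ with $\mu(\gamma_j)=t_jv+O(1)$ and $t_j\to\infty$. So $v\in\mathcal C$, and Proposition 10 applies with $V=\mathbb Rv$. Under (d), it applies with $V=\mathfrak a_\theta$. In both cases, Lemma 3(4) and Corollary 6 turn its conclusion into the following.

> **(★)** For nonempty open subsets $U,U'$ of one component, there are $\kappa,t_1>0$ such that $Ua_u\cap\Gamma U'\ne\emptyset$ whenever $t\ge t_1$ and $\|u-tv\|\le\kappa t$.

This gives (b). Taking $U,U'$ bounded, (★) and (B3) show that $\mathcal C$ contains every vector of $\mathfrak a^+$ within $\kappa$ of $v$. Together with Corollary 6, this gives (c)⇒(d).

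**(c)⇔(e).** We use [BG, Theorem 2.1]: a connected semisimple Lie group has an identity neighbourhood in which any elements whose logarithms generate the Lie algebra generate a dense subgroup.

Choose a finite set $F\subset L^\circ$ containing a $\delta_0/2$-net of $B_1$. Include also elements whose images lie in such an open neighbourhood of $G/G_\theta$ and have logarithms forming a basis. By Lemma 2, we can choose $\mathcal O$ and $t_0$, independently of $\Gamma$, with the following property. For $t\ge t_0$, any family $\tau_f\in\mathcal Ofa_{tv}\mathcal O$, $f\in F$, is a $(\delta_0,tv)$-steering set and generates a dense subgroup modulo $G_\theta$.

Lemma 7 gives (c)⇒(e). Conversely, assume (e) and normalise $g=e$. The proof of Proposition 11 shows that some $S_x$ is a group. By Lemma 4, $\mathbb Rv$ is recurrent and $\Delta$ is a group. Since $\Delta$ contains $G_\theta$ and the $\tau_f$, it equals $G$. ∎

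Combining (S), Proposition 11 and Theorem A, we also obtain
$$\mathfrak a_\theta\text{ is admissible}\iff\mathcal M\cap\mathfrak f_\theta\ne\emptyset.\tag{4}$$

### Proof of Theorem B

(1) Let $v\in\mathcal M\cap\mathfrak f_\theta$. Nearby points of $\mathfrak a^+$ lie in $\mathcal C^\circ$ and in faces $\mathfrak f_{\theta'}$ with $\theta'\supset\theta$. They lie in $\mathcal M$, by Corollary 6 and (d).

Let $v_i\in\mathcal M\cap\mathfrak f_{\theta_i}$ for $i=1,2$. Then $v_1+v_2\in\mathfrak f_{\theta_1\cup\theta_2}$, and $\mathfrak a_{\theta_1\cup\theta_2}$ is admissible. Suppose $y$ is small and $v_1+v_2+y\in\mathfrak a^+$. Write $y=y_1+y_2$, where for $\alpha\in\Pi$ we set $\alpha(y_1)=\alpha(y)$ if $\alpha\in\theta_1$, and $\alpha(y_1)=0$ otherwise. Then $v_i+y_i\in\mathfrak a^+$, so $v_i+y_i\in\mathcal C$. By convexity of $\mathcal C$, we get $v_1+v_2\in\mathcal C^\circ$.

(2) The invariance follows from Proposition 5 and Corollary 6. If $gP_\theta\in\Lambda_\theta$, choose $n\in N_\theta$ with $gn\in\Omega_\theta=\Omega$. Then $gP_\Pi=gnP_\Pi\in\Lambda_\Pi$.

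(3) For $k=1$, use (★) and the compactness of the unit sphere of $D$.

For the inductive step, choose nonempty open sets $U_i'$ with compact closure in $U_i$, and take $U'_{k-1}$ of very small diameter. When the $u_i$ are long enough, there is a chain $g_0,\dots,g_{k-1}$ in these sets. There are also $g'\in U'_{k-1}$, $g_k\in U_k'$ and $\gamma_k\in\Gamma$ with $g'a_{u_k}=\gamma_kg_k$.

Write $g_{k-1}n^-=g'p$ with $n^-\in N^-_\Pi$ and $p\in P_\Pi$ close to $e$. Put $s_i=u_{i+1}+\dots+u_{k-1}$, and make the replacements
$$g_i\mapsto g_i\,a_{s_i}n^-a_{-s_i}\quad(i<k),\qquad g_k\mapsto g_k\,a_{-u_k}pa_{u_k}.$$
All $k$ relations now hold. The corrections are uniformly small, because $s_i,u_k\in\mathfrak a^+$. The flags $g_0P^-_\Pi$ and $g_kP_\Pi$ are unchanged, so the relations force all the new points to lie in $\Omega$. They therefore lie in the $U_i$. ∎

## 6. Proof of Theorem C

Put $E=\{gP: g\leadsto h\text{ for some }h\in G\}$. Then $\Lambda_\theta(V)\subset E\subset\Lambda_\theta$. We first show that $V$ is recurrent if $E$ is non-meagre.

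Let $J(g)=\{h\in\Omega_\theta:g\leadsto h\}$. If $g\leadsto h$, then $hn^-\in J(g)$ for a suitable $n^-\in N^-$. Since $G=KP$, the set $E$ is a countable union of closed sets
$$E_Q=\{kP:\ k\in K,\ J(k)\cap Q\ne\emptyset\},\qquad Q\subset\Omega_\theta\text{ compact}.$$
One of them has nonempty interior in $\Lambda_\theta$. Take a nonempty relatively compact open set $O\subset\Omega_\theta$ projecting into it. Each $g\in O$ equals $kn\ell$ with $J(k)\cap Q\neq\emptyset$ and $\ell$ bounded. After enlarging $Q$, we therefore have
$$O\subset W:=\{g\in\Omega_\theta:J(g)\cap Q\ne\emptyset\}.$$

The set $W$ is closed, left $\Gamma$-invariant and right $\exp V$-invariant. Fix $g\in O$. Since $\Gamma$ is a group, Lemma 3(4) gives $J(g)\subset\overline{\Gamma O\exp V}\subset W$.

Consider the nonempty closed sets $Z\subset J(g)$ such that $J(z)\subset Z$ for all $z\in Z$. The set $J(g)$ is one, and they all meet $Q$. So there is a minimal one, $Z$. Then $J(z)=Z$ for every $z\in Z$, and in particular $z\leadsto z$. If $\ell\in S_z$, then $z\ell^{-1}\in J(z)=Z$, so $z\ell^{-1}\leadsto z$. Thus $S_z$ is a group, and $V$ is recurrent by Lemma 4.

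Conversely, let $V$ be recurrent. For $j\geq 1$, let $W_j$ be the set of $g\in\Omega_\theta$ such that $g^{-1}\gamma ga_u$ is at distance less than $1/j$ from $e$, for some $\gamma\in\Gamma$ and some $u\in V$ with $\min_{\alpha\in\theta}\alpha(u)>j$. This set is open, and it is dense by Lemma 3(4). The residual set $\bigcap_jW_j$ projects into $\Lambda_\theta(V)$. The projection $\Omega_\theta\to\Lambda_\theta$ is open, so preimages of meagre sets are meagre. Hence $\Lambda_\theta(V)$ is non-meagre.

Finally, take $V=\mathbb Rv$, with $\Gamma G_\theta$ dense and $v\notin\mathcal M$. Then $V$ is not recurrent, so $E$ is meagre. The map $\Omega\to\Lambda_\Pi$ is open. The map $\Lambda_\Pi\to\Lambda_\theta$ sends nonempty open sets to sets with nonempty interior, because finitely many $\Gamma$-translates of any compact neighbourhood cover $\Lambda_\Pi$. Hence the preimage of $E$ in $\Omega$ is meagre.

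This preimage contains all points whose forward orbit does not diverge. It also contains the closed set of non-wandering points, which is therefore nowhere dense. The two alternatives exclude each other, by Theorem A. ∎

## 7. Proof of Theorem D

Put $I=\Pi\setminus\theta$. The hypothesis gives
$$\mathfrak l=\mathfrak a_\theta\oplus\mathfrak m\oplus\bigoplus_{\alpha\in I}\mathfrak s_\alpha .$$
The adjoint action defines a surjection $\pi=(\pi_\alpha):L^\circ\to\mathrm{PSL}_2(\mathbb R)^I$. By the Cartan decomposition, $\pi^{-1}(\mathrm{PSO}(2)^I)=A_\theta(K\cap L^\circ)$. Take $V=\mathfrak a_\theta$.

**A screw implies admissibility.** After conjugating, we may assume that $\Gamma$ contains a screw $a_wk$. Let $C$ be the identity component of $\overline{\langle k\rangle}$. Then $\pi_\alpha(C)=\mathrm{PSO}(2)$ for each $\alpha\in I$. The powers of $a_wk$ show that $S=S_e$ contains $CA_\theta$. We claim that $S$ is a group.

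Let $s\in S$, and start with a power $y\in sS\cap L^\circ$ of $s$. For $\alpha\in I$, take a Cartan decomposition $\pi_\alpha(y)=k_1ak_2$. Choose $x\in C$ such that $k_2\pi_\alpha(x)k_1$ is the Weyl element, which conjugates $a$ to $a^{-1}$. Then $\pi_\alpha(yxy)\in\mathrm{PSO}(2)$.

Replace $y$ by $yxy$. Coordinates that were already in $\mathrm{PSO}(2)$ stay there. After treating every $\alpha$ and multiplying by an element of $A_\theta$, we obtain $y\in sS\cap K$. Then $y^{-1}\in S$, so $s^{-1}\in S$. This proves the claim.

By Lemma 4, $V$ is recurrent and $\Delta$ is a group. The ideal $\operatorname{Lie}\Delta$ contains $\operatorname{Lie}G_\theta$ and $\operatorname{Lie}C$. Every simple ideal of $\mathfrak g$ outside $\operatorname{Lie}G_\theta$ is some $\mathfrak s_\alpha$, and $\operatorname{Lie}C$ projects nontrivially to it. So $\Delta=G$.

**Admissibility implies a screw.** By (4), Theorem A(e) and (B4), we may assume that $\Gamma$ is finitely generated. The entries of $\operatorname{Ad}\Gamma$ then lie in a finitely generated field. The set $\mathcal R$ of roots of unity of degree at most $\dim G$ over this field is finite. Choose $k\in K\cap L^\circ$ whose rotation eigenvalues $e^{\pm i\varphi_\alpha}$ on each $\mathfrak s_\alpha$ lie outside $\mathcal R$.

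Normalise so that $e\in\Omega$. Since $k\leadsto e$, there are $\gamma_j=x_jka_{u_j}y_j\in\Gamma$ with $x_j,y_j\to e$ and $u_j\to\infty$ in $V$. By Lemma 2, $\gamma_j\in\Sigma_{\delta_j}$ for large $j$, with $\delta_j\to0$.

By Lemma 8 and Brouwer's theorem, $\gamma_j$ fixes a point of $N^-_{2\delta_j}P/P$ and a point of $N_{2\delta_j}P^-/P^-$. Hence there are $h_j\to e$ with $h_j^{-1}\gamma_jh_j\in P\cap P^-=L$. By Lemma 2 again,
$$h_j^{-1}\gamma_jh_j=f_ja_{u_j}\quad\text{with } f_j\to k\text{ in }L^\circ .$$

For large $j$, each $\pi_\alpha(f_j)$ is elliptic, with rotation eigenvalues outside $\mathcal R$. These are eigenvalues of $\operatorname{Ad}\gamma_j$, so they are not roots of unity. Thus $f_j$ is conjugate in $L^\circ$ to $a_{w_j}k_j$, where $w_j\in\mathfrak a_\theta$ and $k_j\in K\cap L^\circ$ has infinite order on each $\mathfrak s_\alpha$. The vector $w_j$ is the image of $f_j$ under the projection homomorphism $L^\circ\to\mathfrak a_\theta$, so $w_j\to0$. Hence $u_j+w_j\in\mathfrak f_\theta$ for large $j$, and $\gamma_j$ is a $\theta$-screw. ∎

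## 8. Applications and examples

**Corollary 12.** *Let $\Gamma<G=\mathrm{SL}_3(\mathbb R)$ be a Zariski dense discrete subgroup. Suppose some element of $\Gamma$ has an eigenvalue with no real positive power. Then $\Omega=G$. Moreover, for all nonempty open $U,U'\subset\Gamma\backslash G$, we have $Ug\cap U'\ne\emptyset$ for every $g$ outside a compact subset of $G$. If there is no such element, then no singular flow is transitive on $\Omega/M$.*

*Proof.* Such an element $\gamma$ has eigenvalues $z,\bar z,|z|^{-2}$, and $|z|\ne1$ by discreteness. So $\gamma$ and $\gamma^{-1}$ are screws for the two walls. The convex cone $\mathcal C$ contains both walls, so $\mathcal M=\mathfrak a^+\setminus\{0\}$ by Theorem D.

The two groups $L^\circ_\theta$ generate $G$, so by Theorem B(2) the only component is $G$. Now apply Theorem B(3) with $D=\mathfrak a^+$, and use the Cartan decomposition and the compactness of $K$. The last assertion follows from Theorem D. ∎

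Dey and Hurtado [DH] obtained the conclusion $\Lambda_\Pi=G/P_\Pi$ for Zariski dense subgroups of $\mathrm{SL}_3(\mathbb Z)$ containing an infinite-order element with a non-real eigenvalue. I do not know whether a non-lattice can satisfy the hypothesis of Corollary 12. For many other singular directions, however, examples of infinite covolume exist.

Let $\iota$ be the opposition involution, and let $w_0$ represent the longest Weyl element. If $\Gamma$ is a group, then $\Omega w_0=\Omega$. Taking inverses in the definition of $\leadsto$ and using Theorem A(c) then gives $\iota\mathcal M=\mathcal M$.

**Proposition 13.** *Let $v\in\mathfrak f_\theta$ and $\theta_0=\theta\cap\iota\theta$.*

1. *If $\theta_0\ne\emptyset$, then $v\in\mathcal M$ for some finitely generated free discrete Zariski dense subgroup of infinite covolume.*
2. *If $\theta_0=\emptyset$, then every Zariski dense subgroup with $v\in\mathcal M$ has $\Omega=G$.*

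*Proof.* (1) List the set $F$ of Theorem A, with repetitions, as $f_1,\dots,f_r$, where $r\ge(\dim G)^2$. Since $\iota\theta_0=\theta_0$, we can identify $G/P^-_{\theta_0}$ with $G/P_{\theta_0}$. Choose $g_i\in\mathcal O\cap\mathcal O^{-1}$ such that the $2r$ flags $\xi_i^+=g_iP_{\theta_0}$ and $\xi_i^-=g_iP^-_{\theta_0}$ are pairwise transverse. Choose one further flag $\xi_0$ transverse to all of them. Take small disjoint closed balls $D_i^\pm$ and $D_0$ around these flags.

Put $\gamma_i=g_if_ia_{tv}g_i^{-1}$. We have $f_i\in L_{\theta_0}$, and every root of $\mathfrak n_{\theta_0}$ is positive on $v$. So for large $t\geq t_0$, the element $\gamma_i^{\pm1}$ maps every ball other than $D_i^\mp$ into the interior of $D_i^\pm$. By ping-pong, the $\gamma_i$ generate a free discrete group. The orbit of $\xi_0$ is not dense, so this group is not a lattice.

These inclusions and condition (e) survive small perturbations of the $\gamma_i$. Perturb so that the $\operatorname{Ad}\gamma_i$ span the linear span of $\operatorname{Ad}G$, and so that $\operatorname{Ad}\gamma_1$ has infinite order on every simple ideal. The Lie algebra of the Zariski closure is then an ideal projecting nontrivially to every simple factor. So the group is Zariski dense, and Theorem A applies.

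(2) The set $\Omega$ is right invariant under $L^\circ_\theta$ and $L^\circ_{\iota\theta}$, and these generate $G$. ∎

**Proposition 14.** *Let $n\ge3$ and $H=\mathrm{SO}_\circ(n,1)$. Let $\Gamma<\mathrm{SL}_{n+1}(\mathbb R)$ be a Zariski dense subgroup such that $\Gamma\cap H$ is Zariski dense in $H$. Then $v=(1,0,\dots,0,-1)$ lies in $\mathcal M$, both for $\Gamma$ and for all its sufficiently small Zariski dense deformations.*

*Proof.* Conjugate so that $\exp\mathbb Rv$ is a maximal split torus of $H$, with compact centraliser the middle block $\mathrm{SO}(n-1)$. For the face $\mathfrak f_\theta$ containing $v$, we have $L^\circ=A_\theta\,\mathrm{SL}_{n-1}(\mathbb R)$.

Apply Proposition 5 to $\Gamma\cap H$ in $H$. It gives $g$ such that, for $V=\mathfrak a_\theta$, the semigroup $S_g$ contains $\mathrm{SO}(n-1)$, and hence also $A_\theta$.

If $s\in S_g$, some power of $s$ lies in $A_\theta\mathrm{SO}(n-1)\,a\,\mathrm{SO}(n-1)$, where $a\in\mathrm{SL}_{n-1}(\mathbb R)$ is positive diagonal. Then $S_g$ contains all Weyl conjugates of $a$, and their product is $e$. So $s^{-1}\in S_g$. By Lemma 4, $\mathfrak a_\theta$ is admissible.

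By (4), there is $w\in\mathcal M\cap\mathfrak f_\theta$. The vector $w+\iota w$ lies in $\mathcal M$ and is a positive multiple of $v$. The statement on deformations follows from Theorem A(e). ∎

Suppose in addition that $\Gamma$ divides a strictly convex domain. Dey, Douba and Tsouvalas [DDT] proved that it then acts minimally on the complete flags tangent to the boundary. Equivalently, $\Lambda_\Pi$ is the full preimage of $\Lambda_\theta$. Proposition 14 and Theorem B(2) show that this persists under small Zariski dense deformations, with no assumption on how the deformed group meets conjugates of $H$.
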